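\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\pmu}{\partial_\mu}
\newcommand{\px}{\partial_x}
\newcommand{\eps}{\epsilon}
\newcommand{\hX}{\widehat X}

\title{A linearisation proof of the antithetic multilevel variance bound\\ for non-linear functionals of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

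\begin{document}
\maketitle

\begin{abstract}
Let $\Phi$ be a smooth functional on $\cP_2(\R^d)$, and let $\mu^N$ be the empirical law of either $N$ independent samples or $N$ interacting diffusions of McKean--Vlasov type. Szpruch and Tse proved that the antithetic difference between a system of size $2N$ and its two halves has variance $O(N^{-2})$. We give a short proof of their theorem that uses no PDE on the space of measures. We show that $\Phi(\mu^N)$ equals its limit, plus an average of centred i.i.d.\ variables, plus a remainder of order $1/N$ in $L^2$. The averages cancel in the antithetic difference. For diffusions, three derivatives and eight moments suffice in place of four and twelve. The same argument gives the bias, strong propagation of chaos, and the complexity of the multilevel estimator with and without Euler discretisation.
\end{abstract}

\section{Introduction}

A linear functional of the empirical law of $2N$ samples is exactly the mean of its values on the two halves of the sample. For a non-linear $\Phi:\cP_2(\R^d)\to\R$, the failure of this identity is measured by the \emph{antithetic difference}
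\begin{equation}\label{eq:D}
D_N:=\Phi(\mu^{2N})-\tfrac12\big(\Phi(\mu^{2N,(1)})+\Phi(\mu^{2N,(2)})\big).
\end{equation}
When the samples are interacting particles, each half is run as a separate system with the original initial values and Brownian motions. Haji-Ali and Tempone \cite{HT} used this coupling for multilevel Monte Carlo (MLMC), and Bencheikh and Jourdain \cite{BJ} examined it numerically. Szpruch and Tse \cite{ST} proved that $\mathrm{Var}[D_N]=O(N^{-2})$ in every dimension, for smooth data with general dependence on the measure.

Theirs is the only earlier proof known to us in this generality. For i.i.d.\ samples it expands moments into sums over quadruples of indices and removes up to four samples at a time. For particles it also applies It\^o's formula to the solution of a PDE on $[0,T]\times\cP_2(\R^d)$, whose fourth-order regularity is a theorem of Chassagneux, Szpruch and Tse \cite{CST}. The bias is estimated separately. For interactions through scalar kernels, the bias can also be obtained from a finite-dimensional Kolmogorov equation \cite{HHT}.

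We replace these arguments by a single expansion,
\begin{equation}\label{eq:lin}
\Big\|\Phi(\mu^N)-\Phi(\mu)-\frac1N\sum_{j=1}^N g(\omega_j)\Big\|_2\le \frac CN,\qquad \E g(\omega_1)=0.
\end{equation}
Here $\mu$ is the limiting law, the $\omega_j$ are the independent inputs of the simulation, and $g$ does not depend on $N$. Insert \eqref{eq:lin} into the three terms of \eqref{eq:D}. The constants and the sums cancel, which leaves the first of the bounds
\begin{equation}\label{eq:rates}
\E[D_N^2]\le C/N^2,\qquad |\E\Phi(\mu^N)-\Phi(\mu)|\le C/N.
\end{equation}
The second follows by taking expectations in \eqref{eq:lin}.

For i.i.d.\ samples, we prove \eqref{eq:lin} by using one martingale estimate twice. For particles, we add to the independent McKean--Vlasov copies a corrector built from one linear SDE. A Taylor expansion shows that the corrected copies solve the particle system up to $O(1/N)$, and Gronwall's lemma finishes the proof. We quote only the classical martingale inequalities and the well-posedness and moment bounds for equations with Lipschitz coefficients.

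Several of the ideas have earlier sources. The martingale decomposition in Lemma \ref{lem:iid} is due to Jourdain and Tse \cite{JT}, who used it for a central limit theorem. Part (a) of that lemma is a variant of \cite[Lemma 5.10]{DLR} and \cite[Lemma 3.2]{ST}. Freezing a particle, as in Lemma \ref{lem:freeze}, follows \cite[Proposition 4.1]{ST}. The synchronous coupling is classical \cite{Sz}, and the orthogonality in Proposition \ref{prop:key} is that of degenerate U-statistics \cite{Ho}. Linearisation in the law of the inputs goes back to Tanaka's central limit theorem for additive noise \cite{Ta}; see also \cite{CDFM}. Linear equations similar to our corrector equation describe derivatives of McKean--Vlasov flows \cite{BLPR,Zh}. Our contribution is to use such an equation to build an approximate solution of the particle system. We therefore never have to show that a flow is differentiable.

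\paragraph{Recap of MLMC.}
Put $N_\ell=2^\ell$. The antithetic estimator is
\begin{equation}\label{eq:A}
\cA:=\frac1{M_0}\sum_{\theta=1}^{M_0}P_{0,\theta}+\sum_{\ell=1}^L\frac1{M_\ell}\sum_{\theta=1}^{M_\ell}P_{\ell,\theta},
\end{equation}
where the $P_{\ell,\theta}$ are independent, $P_{0,\theta}$ is a copy of $\Phi(\mu^{N_0})$, and $P_{\ell,\theta}$ is a copy of $D_{N_{\ell-1}}$ for $\ell\geq1$. By telescoping, $\E\cA=\E\Phi(\mu^{N_L})$. Suppose that \eqref{eq:rates} holds and that one sample on level $\ell$ costs $O(N_\ell^\gamma)$, with $\gamma\geq1$. The usual choice of parameters \cite{CGST,Gi}, for $\eps<e^{-1}$, is
\[
L=\lceil\log_2\eps^{-1}\rceil,\qquad S=\sum_{\ell=0}^L N_\ell^{(\gamma-2)/2},\qquad M_\ell=\big\lceil\eps^{-2}SN_\ell^{-(\gamma+2)/2}\big\rceil .
\]
The bias is then $O(\eps)$ and the variance is at most $C\sum_\ell N_\ell^{-2}/M_\ell\le C\eps^2$. So the mean-square error is $O(\eps^2)$, and
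\begin{equation}\label{eq:cost}
\mathrm{Cost}(\cA)\le C(\eps^{-2}S^2+\eps^{-\gamma})\le
\begin{cases}
C\eps^{-2},&\gamma<2,\\
C\eps^{-2}(\log\eps)^2,&\gamma=2,\\
C\eps^{-\gamma},&\gamma>2.
\end{cases}
\end{equation}

\paragraph{Notations.}
We write $\cP_q=\cP_q(\R^d)$ for the laws with a finite $q$th moment, and $\pi(z)=N^{-1}\sum_k\delta_{z^k}$ for $z\in(\R^d)^N$. The $L^p$ norm is $\|\cdot\|_p$, and $\|\Theta\|_{p,t}=\|\sup_{s\le t}|\Theta_s|\|_p$ for a process $\Theta$. Constants $C$ may depend on the data, including $d$, but never on $N$, $h$, $\eps$, the time $t$ or a particle index. The symbol $O_{L^p}(a)$ denotes a random variable of $L^p$ norm at most $Ca$.

The $k$th linear functional derivative of $U$ is $U^{(k)}(m,y_1,\dots,y_k)$. Its integral against a product of signed measures $\gamma_1\otimes\dots\otimes\gamma_k$ is $U^{(k)}(m)[\gamma_1,\dots,\gamma_k]$. The L-derivative is $\pmu U$. These derivatives and the classes $\cM_k$ and $\cM_k^L$ are recalled in Appendix \ref{app}.

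\section{Main results}

References to numbered statements of \cite{ST} follow its arXiv version.

\subsection{Independent samples}

Let $X_1,X_2,\dots$ be i.i.d.\ with law $\mu$. Here $\mu^N=\pi(X_1,\dots,X_N)$ and $\omega_j=X_j$, and the cost is the number of samples drawn.

\begin{theorem}[Antithetic difference for i.i.d.\ samples]\label{thm:iid}
Let $q\ge3$ be an integer, $\mu\in\cP_{2q}$ and $\Phi\in\cM^L_q$. Then \eqref{eq:lin} holds with $g(y)=\Phi^{(1)}(\mu)[\delta_y-\mu]$. In particular $\E[D_N^2]\le C/N^2$, and $\cA$ reaches mean-square error $O(\eps^2)$ at cost $O(\eps^{-2})$.
\end{theorem}

The case $q=4$ contains \cite[Theorems 2.3 and 3.3]{ST}.

\subsection{Interacting diffusions}

Let $\omega_i=(\xi_i,W^i)$, $i\ge0$, be i.i.d., where $\xi_i$ has law $\nu$ and $W^i$ is a $d$-dimensional Brownian motion independent of $\xi_i$. The pair $\omega_0$ serves only as a spare copy. On $[0,T]$, the McKean--Vlasov copies and the particle system are
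\begin{align}
X^i_t&=\xi_i+\int_0^tb(X^i_s,\mu_s)\,ds+\int_0^t\sigma(X^i_s,\mu_s)\,dW^i_s,&&\mu_s=\mathrm{Law}(X^i_s),\label{eq:X}\\
Y^i_t&=\xi_i+\int_0^tb(Y^i_s,\mu^N_s)\,ds+\int_0^t\sigma(Y^i_s,\mu^N_s)\,dW^i_s,&&\mu^N_s=\pi(Y_s),\quad 1\le i\le N.\label{eq:Y}
\end{align}
We write $X_t=(X^1_t,\dots,X^N_t)$, and likewise for other families. The empirical laws of the $N$-particle systems driven by $\omega_1,\dots,\omega_N$ and by $\omega_{N+1},\dots,\omega_{2N}$ are $\mu_t^{2N,(1)}$ and $\mu_t^{2N,(2)}$. Our standing assumption is
\begin{equation}\label{A}\tag{H}
\nu\in\cP_8,\qquad b,\sigma\in\cM_3(\R^d\times\cP_2),\qquad\Phi\in\cM_3(\cP_2).
\end{equation}
It makes $b$, $\sigma$ and $\Phi$ Lipschitz for the Euclidean and $W_2$ distances. Hence \eqref{eq:X} and \eqref{eq:Y} have unique strong solutions, and $\|X^i\|_{8,T}+\|Y^i\|_{8,T}\le C$; see \cite[Chapter 4]{CD}.

\begin{theorem}[Uniform strong propagation of chaos]\label{thm:poc}
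Under \eqref{A}, $\E\sup_{t\le T}|Y^i_t-X^i_t|^4\le C/N^2$ for $1\le i\le N$.
\end{theorem}

The next statement is the main theorem.

\begin{theorem}[Antithetic difference for particles]\label{thm:main}
Under \eqref{A}, there is a centred, square-integrable $g$, independent of $N$, such that
\begin{equation}\label{eq:main}
\Phi(\mu^N_T)=\Phi(\mu_T)+\frac1N\sum_{j=1}^Ng(\omega_j)+O_{L^2}(1/N).
\end{equation}
Consequently $|\E\Phi(\mu^N_T)-\Phi(\mu_T)|\le C/N$ and
\[
\E\Big|\Phi(\mu^{2N}_T)-\tfrac12\big(\Phi(\mu^{2N,(1)}_T)+\Phi(\mu^{2N,(2)}_T)\big)\Big|^2\le\frac C{N^2}.
\]
\end{theorem}

A coefficient has \emph{interactions of order $\kappa$} if it is the integral of a kernel $\bar b(x,y_1,\dots,y_\kappa)$ against $m^{\otimes\kappa}$. As in \cite{ST}, a system of $N$ particles is then charged $N^{\kappa+1}$ interactions.

\begin{theorem}[Order of interactions]\label{thm:cost}
Assume \eqref{A}, and let $b$ and $\sigma$ have interactions of order $\kappa$. Then $\cA$ estimates $\Phi(\mu_T)$ with mean-square error $O(\eps^2)$. It uses $O(\eps^{-2}(\log\eps)^2)$ interactions if $\kappa=1$, and $O(\eps^{-1-\kappa})$ if $\kappa>1$.
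\end{theorem}

Finally, let $\sigma$ be constant, let $T/h$ be an integer, and put $\eta(s)=h\lfloor s/h\rfloor$. The Euler scheme for \eqref{eq:Y} is
\begin{equation}\label{eq:Z}
Z^i_t=\xi_i+\int_0^tb\big(Z^i_{\eta(s)},\pi(Z_{\eta(s)})\big)\,ds+\sigma W^i_t .
\end{equation}
Its complexity is defined as $h^{-1}$ times the number of interactions.

\begin{theorem}[Euler scheme]\label{thm:euler}
Assume \eqref{A} with $\sigma$ constant. Then \eqref{eq:main} holds for $\Phi(\pi(Z_T))$, with the same $g$ and with remainder $O_{L^2}(1/N+h)$. The antithetic difference with step $h$ for the full system and step $2h$ for its halves has second moment at most $C(N^{-2}+h^2)$. If $b$ has interactions of order $\kappa$, then the estimator \eqref{eq:A} with steps $h_\ell=T/N_\ell$ reaches mean-square error $O(\eps^2)$ with complexity $O(\eps^{-2-\kappa})$.
\end{theorem}

These four theorems contain \cite[Theorems 4.2, 5.1, 5.2, 6.2 and 6.3]{ST}. There $\nu\in\cP_{12}$ is assumed, and all but the first of these results require the class $\cM_4$.

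\subsection{Outline}

Section \ref{sec:iid} treats independent samples. Section \ref{sec:poc} adapts the result to the coefficients of the SDE and proves a stability lemma. Section \ref{sec:main} constructs the corrector and proves the main theorem, and Section \ref{sec:euler} adds time discretisation. Appendix \ref{app} collects definitions and two elementary lemmas on derivatives in measure.

\section{The antithetic difference for i.i.d.\ random variables}\label{sec:iid}

Fix $q\ge2$, and put $V(y)=1+|y|^q$ and $m(V)=\int V\,dm$. We say that $U$ satisfies $(G_{r,q})$ with constant $A$ if it has $r$ linear functional derivatives and
\[
|U^{(k)}(m,y_1,\dots,y_k)|\le A\Big(m(V)+\sum_{l=1}^kV(y_l)\Big),\qquad 1\le k\le r,\quad m\in\cP_q .
\]
We pass from $\mu$ to $\mu^N$ one sample at a time, through the probability measures
\[
m_n:=\mu+\frac1N\sum_{k=1}^n\Delta_k,\qquad \Delta_k:=\delta_{X_k}-\mu,\qquad 0\le n\le N.
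\]

\begin{lemma}\label{lem:iid}
Let $p\ge2$ and $\mu\in\cP_{pq}$.
\begin{enumerate}
\item[(a)] If $U$ satisfies $(G_{2,q})$, then $\|U(m_n)-U(\mu)\|_p\le CAN^{-1/2}$ for $0\le n\le N$.
\item[(b)] If $U$ satisfies $(G_{3,q})$, then $\big\|U(\mu^N)-U(\mu)-N^{-1}\sum_{k=1}^NU^{(1)}(\mu)[\Delta_k]\big\|_2\le CA/N$.
\end{enumerate}
The constant $C$ depends only on $p$ and on an upper bound for $\mu(V^p)$.
\end{lemma}

\begin{proof}
Taylor's formula on the segment from $m_{k-1}$ to $m_k$ gives
\[
U(m_k)-U(m_{k-1})=\frac1NU^{(1)}(m_{k-1})[\Delta_k]+\frac1{N^2}\int_0^1(1-s)\,U^{(2)}\Big(m_{k-1}+\frac sN\Delta_k\Big)[\Delta_k,\Delta_k]\,ds .
\]
Every measure on this segment is dominated by $\mu+\mu^N$. Both derivative terms are therefore bounded by $CA(\mu(V)+\mu^N(V)+V(X_k))$, which is $O_{L^p}(A)$. Summing over $k$,
\begin{equation}\label{eq:mart}
U(m_n)-U(\mu)=\frac1N\sum_{k=1}^nU^{(1)}(m_{k-1})[\Delta_k]+O_{L^p}(A/N).
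\end{equation}
The summands are martingale differences, since $X_k$ has law $\mu$ and is independent of the earlier samples. For martingale differences $d_k$, the inequalities of Burkholder and Minkowski give
\begin{equation}\label{eq:burk}
\Big\|\sum_kd_k\Big\|_p^2\le C_p\sum_k\|d_k\|_p^2 .
\end{equation}
This proves (a).

For (b), put $F_y(m)=U^{(1)}(m)[\delta_y-\mu]$. This functional satisfies $(G_{2,q})$ with constant $CAV(y)$. Since $m_{k-1}$ is independent of $X_k$, we may apply (a) to $F_{X_k}$ conditionally on $X_k$. We find that
\[
d_k:=U^{(1)}(m_{k-1})[\Delta_k]-U^{(1)}(\mu)[\Delta_k]=F_{X_k}(m_{k-1})-F_{X_k}(\mu)=O_{L^2}(AN^{-1/2}).
\]
The $d_k$ are again martingale differences, so $N^{-1}\sum_kd_k=O_{L^2}(A/N)$. Combine this with \eqref{eq:mart} for $n=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iid}]
By Lemma \ref{lem:growth}(i), $\Phi$ satisfies $(G_{3,q})$. Lemma \ref{lem:iid}(b) with $p=2$ is then \eqref{eq:lin}, which implies \eqref{eq:rates}. The cost is given by \eqref{eq:cost} with $\gamma=1$.
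\end{proof}

\section{Stability and uniform strong propagation of chaos}\label{sec:poc}

From now on we assume \eqref{A}. The first lemma allows the functional in Lemma \ref{lem:iid} to depend on one or two of the samples.

\begin{lemma}\label{lem:freeze}
Let $\varphi\in\cM_3(\R^d\times\cP_2)$ and $1\le i,k\le N$. Let $\psi$ be any of the functionals $\varphi(X^i_t,\cdot)$, $\px\varphi(X^i_t,\cdot)$ and $\pmu\varphi(X^i_t,\cdot,X^k_t)$. Then
\begin{align}
\psi(\pi(X_t))&=\psi(\mu_t)+O_{L^4}(N^{-1/2}),\label{eq:first}\\
\varphi(X^i_t,\pi(X_t))&=\varphi(X^i_t,\mu_t)+\frac1N\sum_{j\ne i}\varphi^{(1)}(X^i_t,\mu_t)[\delta_{X^j_t}-\mu_t]+O_{L^2}(1/N).\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
Replace the atoms $X^i_t$ and $X^k_t$ of $\pi(X_t)$ by fresh independent copies, leaving $\psi$ unchanged. Lemma \ref{lem:growth}(ii) gives $|\psi^{(1)}(m,y)|\le C|y|$, so the value of $\psi$ changes by $O_{L^4}(1/N)$. Conditionally on $(X^i_t,X^k_t)$, the new measure is the empirical law of $N$ independent samples from $\mu_t$. By the same lemma, $\psi$ satisfies $(G_{2,2})$ with a deterministic constant. Thus Lemma \ref{lem:iid}(a) with $p=4$ gives \eqref{eq:first}.

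For \eqref{eq:second}, take $k=i$ and use $(G_{3,3})$ and Lemma \ref{lem:iid}(b) with $p=2$. The linear term that belongs to the fresh copy is $O_{L^2}(1/N)$ and goes into the remainder.
\end{proof}

For continuous adapted processes $\Theta^1,\dots,\Theta^N$, define their \emph{defects} in \eqref{eq:Y} by
\[
r^i_t:=\Theta^i_t-\xi_i-\int_0^tb(\Theta^i_s,\pi(\Theta_s))\,ds-\int_0^t\sigma(\Theta^i_s,\pi(\Theta_s))\,dW^i_s .
\]

\begin{lemma}[Stability]\label{lem:stab}
Let $p\in\{2,4\}$ and suppose that $\|\Theta^i\|_{p,T}<\infty$ for all $i$. Then
\[
\max_i\|Y^i-\Theta^i\|_{p,T}\le C\max_i\|r^i\|_{p,T}.
\]
\end{lemma}

\begin{proof}
Let $u(t)=\max_i\|Y^i-\Theta^i\|_{p,t}^p$. We have $\E W_2(\pi(Y_s),\pi(\Theta_s))^p\le N^{-1}\sum_k\E|Y^k_s-\Theta^k_s|^p\le u(s)$. The Lipschitz property and the Burkholder--Davis--Gundy (BDG) inequality therefore give
\[
u(t)\le C\max_i\|r^i\|_{p,T}^p+C\int_0^tu(s)\,ds .
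\]
Apply Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poc}]
By \eqref{eq:first} and BDG, the defects of $\Theta=X$ satisfy $\|r^i\|_{4,T}\le CN^{-1/2}$. Apply Lemma \ref{lem:stab}.
\end{proof}

\section{The antithetic difference without time discretisation}\label{sec:main}

We now correct $X$ so as to reduce its defect from $N^{-1/2}$ to $N^{-1}$.

Let $\E_j$ denote integration over $\omega_j$ alone. Consider continuous $\R^d$-valued processes $K^{12}=K(\omega_1,\omega_2)$ adapted to the filtration of $(\omega_1,\omega_2)$. Let $\cK$ be the Banach space of those for which
\[
\|K^{12}\|_{4,T}<\infty\qquad\text{and}\qquad\E_2K^{12}_t=0\quad\text{for all }t.
\]
Write $K^{ij}=K(\omega_i,\omega_j)$ for $i\ne j$. For $\varphi\in\cM_3(\R^d\times\cP_2)$ and distinct $i,j\ge1$, set
\begin{equation}\label{eq:Lambda}
\Lambda^{ij}_t(\varphi):=\px\varphi(X^i_t,\mu_t)K^{ij}_t+\E_0\big[\pmu\varphi(X^i_t,\mu_t,X^0_t)K^{0j}_t\big]+\varphi^{(1)}(X^i_t,\mu_t)[\delta_{X^j_t}-\mu_t].
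\end{equation}
One may think of $K^{ij}/N$ as the displacement of particle $i$ caused by particle $j$. The three terms then record how $j$ affects the value of $\varphi$: by moving particle $i$, by moving the rest of the population, and by its own presence in the empirical law. Each term is bounded in $L^4$ and has zero $\E_j$-mean.

\begin{lemma}[The corrector]\label{lem:K}
There is $K\in\cK$, independent of $N$, such that for all distinct $i,j\geq1$,
\begin{equation}\label{eq:K}
K^{ij}_t=\int_0^t\Lambda^{ij}_s(b)\,ds+\int_0^t\Lambda^{ij}_s(\sigma)\,dW^i_s .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to take $(i,j)=(1,2)$. The right-hand side defines an affine map $\Gamma$ from $\cK$ to itself. Indeed, BDG gives the $L^4$ bound, and the centring is preserved because $\E_2$ commutes with integration against $ds$ and $dW^1$. Since $\px$ and $\pmu$ of the coefficients are bounded, BDG also gives
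\[
\|\Gamma K-\Gamma K'\|_{4,t}^4\le C\int_0^t\|K-K'\|_{4,s}^4\,ds .
\]
So some power of $\Gamma$ is a contraction, and $\Gamma$ has a fixed point.
\end{proof}

With this $K$, define the corrected copies
\[
\hX^i:=X^i+R^i,\qquad R^i:=\frac1N\sum_{j\ne i}K^{ij},
\]
where the indices range over $1,\dots,N$. Given $\omega_i$, the summands of $R^i_t$ are independent and centred. Hence \eqref{eq:burk} gives
\begin{equation}\label{eq:R}
R^i_t=O_{L^4}(N^{-1/2}).
\end{equation}

\begin{proposition}\label{prop:key}
For every $\varphi\in\cM_3(\R^d\times\cP_2)$,
\[
\varphi(\hX^i_t,\pi(\hX_t))=\varphi(X^i_t,\mu_t)+\frac1N\sum_{j\ne i}\Lambda^{ij}_t(\varphi)+O_{L^2}(1/N).
\]
\end{proposition}

\begin{proof}
Fix $i$ and drop $t$ from the notation. Expand $\varphi(\hX^i,\pi(\hX))$ to first order in $R$ by Lemma \ref{lem:taylor}. The remainder is quadratic in $R$, so it is $O_{L^2}(1/N)$ by \eqref{eq:R}. Next, replace $\pi(X)$ by $\mu$ inside $\px\varphi$ and $\pmu\varphi$. By \eqref{eq:first} and \eqref{eq:R}, each resulting error is a product of two $O_{L^4}(N^{-1/2})$ factors. Thus
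\[
\varphi(\hX^i,\pi(\hX))=\varphi(X^i,\pi(X))+\px\varphi(X^i,\mu)R^i+\frac1N\sum_k\pmu\varphi(X^i,\mu,X^k)R^k+O_{L^2}(1/N).
\]
By \eqref{eq:second}, the first term on the right supplies $\varphi(X^i,\mu)$ and the last term of \eqref{eq:Lambda}. The second term supplies the first term of \eqref{eq:Lambda} exactly. It remains to show that
\begin{equation}\label{eq:U}
\frac1{N^2}\sum_k\sum_{j\ne k}G_{kj}-\frac1N\sum_{j\ne i}\E_0G_{0j}=O_{L^2}(1/N),\qquad\text{where }G_{kj}:=\pmu\varphi(X^i,\mu,X^k)K^{kj}.
\end{equation}

All the $G_{kj}$ are bounded in $L^2$, and $\E_0G_{0j}=\E_kG_{kj}$ when $i,j,k$ are distinct. Up to $O(N)$ terms of size $O_{L^2}(N^{-2})$, the left-hand side of \eqref{eq:U} is therefore
\[
\frac1{N^2}\sum_{\substack{k,j\ne i\\ k\ne j}}H_{kj},\qquad H_{kj}:=G_{kj}-\E_kG_{kj}.
\]
The variable $H_{kj}$ depends only on $\omega_i,\omega_j,\omega_k$. We have $\E_kH_{kj}=0$ by construction, and $\E_jH_{kj}=0$ because $\E_jK^{kj}=0$. If $\{k,j\}\ne\{k',j'\}$, then integrating over an index in $\{k,j\}\setminus\{k',j'\}$ shows that $H_{kj}$ and $H_{k'j'}$ are orthogonal. Hence $\E|\sum H_{kj}|^2\le CN^2$, which proves \eqref{eq:U}.
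\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:X} and \eqref{eq:K},
\[
\hX^i_t=\xi_i+\int_0^t\Big(b(X^i_s,\mu_s)+\frac1N\sum_{j\ne i}\Lambda^{ij}_s(b)\Big)ds+\int_0^t\Big(\sigma(X^i_s,\mu_s)+\frac1N\sum_{j\ne i}\Lambda^{ij}_s(\sigma)\Big)dW^i_s .
\]
Proposition \ref{prop:key}, applied to $b$ and $\sigma$, and BDG show that the defects of $\hX$ satisfy $\|r^i\|_{2,T}\le C/N$. Lemma \ref{lem:stab} gives $\|Y^i-\hX^i\|_{2,T}\le C/N$. Since $\Phi$ is Lipschitz,
\[
\Phi(\mu^N_T)=\Phi(\pi(\hX_T))+O_{L^2}(1/N).
\]
Now apply Proposition \ref{prop:key} to $\varphi(x,m)=\Phi(m)$. In this case $\Lambda^{ij}_T(\Phi)$ depends on $\omega_j$ alone and equals
\[
g(\omega_j):=\E_0\big[\pmu\Phi(\mu_T,X^0_T)\cdot K^{0j}_T\big]+\Phi^{(1)}(\mu_T)[\delta_{X^j_T}-\mu_T].
\]
This function is centred, square-integrable and independent of $N$. Adding the missing term $g(\omega_i)/N=O_{L^2}(1/N)$ yields \eqref{eq:main}, and taking expectations bounds the bias.

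Finally, apply \eqref{eq:main} to the system of size $2N$ and to each of its halves. Since
\[
\frac1{2N}\sum_{j=1}^{2N}g(\omega_j)=\frac12\Big(\frac1N\sum_{j=1}^Ng(\omega_j)+\frac1N\sum_{j=N+1}^{2N}g(\omega_j)\Big),
\]
only the three remainders survive in the antithetic difference.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cost}]
Use Theorem \ref{thm:main} and \eqref{eq:cost} with $\gamma=\kappa+1$.
\end{proof}

\section{The antithetic difference with Euler time discretisation}\label{sec:euler}

The Euler scheme is one more approximate solution of \eqref{eq:Y}. We bound its defect by the classical argument for additive noise.

\begin{proof}[Proof of Theorem \ref{thm:euler}]
The defect of $Z$ is
\[
r^i_t=-\int_0^t\Big(b(Z^i_s,\pi(Z_s))-b(Z^i_{\eta(s)},\pi(Z_{\eta(s)}))\Big)ds .
\]
Linear growth and Gronwall's lemma give $\|Z^k\|_{4,T}\le C$. Hence $Z^k_s-Z^k_{\eta(s)}=u^k_s+O_{L^4}(h)$, where $u^k_s:=\sigma(W^k_s-W^k_{\eta(s)})=O_{L^4}(h^{1/2})$. By Lemma \ref{lem:taylor}, and in its notation, the integrand above equals $J_s+O_{L^2}(h)$ with $J_s:=D^ib(Z_{\eta(s)})u_s$.

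The variable $J_s$ is $O_{L^2}(h^{1/2})$ and is centred given the past up to time $\eta(s)$. So its integrals over the successive time steps $I_n=[nh,(n+1)h]$ are martingale differences. We use Doob's inequality for the completed steps. For the incomplete step, we bound a maximum of squares by their sum. This gives
\[
\E\sup_{t\le T}\Big|\int_0^tJ_s\,ds\Big|^2\le C\sum_{n<T/h}\E\Big(\int_{I_n}|J_s|\,ds\Big)^2\le Ch^2 .
\]
Thus $\|r^i\|_{2,T}\le Ch$, and Lemma \ref{lem:stab} gives $\Phi(\pi(Z_T))=\Phi(\mu^N_T)+O_{L^2}(h)$.

The expansion now follows from \eqref{eq:main}. As $g$ does not depend on $h$, the linear terms cancel as before. With $h_\ell=T/N_\ell$ both bounds in \eqref{eq:rates} hold, and \eqref{eq:cost} with $\gamma=\kappa+2$ gives the complexity.
\end{proof}

\appendix
\section{Appendix: Derivatives in measure}\label{app}

We use the conventions of \cite{ST}. The \emph{linear functional derivative} $U^{(1)}$ of $U:\cP_2\to\R$ is defined by
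\begin{equation}\label{eq:lfd}
U(m')-U(m)=\int_0^1U^{(1)}\big(m+s(m'-m)\big)[m'-m]\,ds,\qquad U^{(1)}(m,0)=0.
\end{equation}
We use this identity only for measures with enough moments for the integral to converge absolutely. Inductively, $U^{(k+1)}$ is the derivative of $m\mapsto U^{(k)}(m,y_1,\dots,y_k)$.

The \emph{L-derivative} is $\pmu U(m,y)=\partial_yU^{(1)}(m,y)$; see \cite[Chapter 5]{CD} for its agreement with Lions's definition. Iterating gives $\pmu^nU(m,v_1,\dots,v_n)$. Vector and matrix valued functions are treated componentwise.

\begin{definition}
A function $\varphi$ belongs to $\cM_k(\R^d\times\cP_2)$ if all derivatives $\partial_{v_n}^{\beta_n}\cdots\partial_{v_1}^{\beta_1}\px^l\pmu^n\varphi$ of total order between $1$ and $k$ exist, are bounded, and are Lipschitz in all their arguments, with the distance $W_2$ on measures. The class $\cM_k(\cP_2)$ consists of those that do not depend on $x$.

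A functional $U$ belongs to $\cM_k^L$ if it has $k$ linear functional derivatives,
\[
|U^{(k)}(m,y_1,\dots,y_k)|\le C\sum_l|y_l|^k\quad\text{uniformly in }m,
\]
and the lower derivatives at $m=\delta_0$ have polynomial growth of degree at most $k$. (For $k\ge2$, the last condition is implied by a growth condition that \cite{ST} builds into the definition of the derivative.)
\end{definition}

\begin{lemma}\label{lem:growth}
\begin{enumerate}
\item[(i)] If $q\geq2$ and $U\in\cM^L_q$, then $U$ satisfies $(G_{q,q})$.
\item[(ii)] Let $\varphi\in\cM_3(\R^d\times\cP_2)$, and let $\psi$ be $\varphi(x,\cdot)$, $\px\varphi(x,\cdot)$ or $\pmu\varphi(x,\cdot,v)$. Then
\[
|\psi^{(k)}(m,y_1,\dots,y_k)|\le C|y_1|\cdots|y_k|
\]
for $k=1,2$, and also for $k=3$ when $\psi=\varphi(x,\cdot)$. The constant does not depend on $x$, $v$ or $m$. In particular, $\psi$ satisfies $(G_{2,2})$ and $\varphi(x,\cdot)$ satisfies $(G_{3,3})$, uniformly in $x$ and $v$.
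\end{enumerate}
\end{lemma}

\begin{proof}
(i) The required bound holds for $U^{(q)}$. It passes from $U^{(k+1)}$ to $U^{(k)}$ by \eqref{eq:lfd}, applied to $U^{(k)}(\cdot,y_1,\dots,y_k)$ between $\delta_0$ and $m$.

(ii) By definition, $U^{(1)}(m,y)=\int_0^1\pmu U(m,sy)\cdot y\,ds$. Iterating,
\[
U^{(k)}(m,y_1,\dots,y_k)=\int_{[0,1]^k}\pmu^kU(m,s_1y_1,\dots,s_ky_k)\cdot(y_1\otimes\dots\otimes y_k)\,ds .
\]
This settles the cases $\varphi(x,\cdot)$ and $\pmu\varphi(x,\cdot,v)$. For $\px\varphi(x,\cdot)$, differentiate this formula and \eqref{eq:lfd} in $x$ under the integral sign. This is allowed because $\px\pmu\varphi$ and $\px\pmu^2\varphi$ are bounded and continuous.
\end{proof}

\begin{lemma}\label{lem:taylor}
Let $\varphi\in\cM_1(\R^d\times\cP_2)$ and $z,u\in(\R^d)^N$. Put
\[
D^i\varphi(z)u:=\px\varphi(z^i,\pi(z))u^i+\frac1N\sum_k\pmu\varphi(z^i,\pi(z),z^k)u^k,\qquad \bar u^2:=\frac1N\sum_k|u^k|^2 .
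\]
Then $\big|\varphi(z^i+u^i,\pi(z+u))-\varphi(z^i,\pi(z))-D^i\varphi(z)u\big|\le C(|u^i|^2+\bar u^2)$.
\end{lemma}

\begin{proof}
Let $\rho_s=(1-s)\pi(z)+s\pi(z+u)$, so that $W_2(\rho_s,\pi(z))\le\bar u$. By \eqref{eq:lfd}, the increment of $\varphi$ equals
\[
\int_0^1\px\varphi(z^i+\theta u^i,\rho_1)u^i\,d\theta+\frac1N\sum_k\int_0^1\!\!\int_0^1\pmu\varphi(z^i,\rho_s,z^k+\theta u^k)u^k\,d\theta\,ds .
\]
Since $\px\varphi$ and $\pmu\varphi$ are Lipschitz, this differs from $D^i\varphi(z)u$ by at most
\[
C(|u^i|+\bar u)|u^i|+\frac CN\sum_k(|u^k|+\bar u)|u^k|\le C(|u^i|^2+\bar u^2).\qedhere
\]
\end{proof}

\end{document}
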